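# Strictly Stable Coassociative Cones with Small Stability Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability constant of a minimal cone is the best constant in the Hardy inequality for its second variation. Dimler has shown that this constant can be positive and arbitrarily small for complex, special Lagrangian, associative and Cayley cones whose links have a fixed topology. We settle the remaining, coassociative, case. We construct strictly stable coassociative cones in $\mathbb R^7$ whose links are smoothly embedded $3$-spheres and whose stability constants tend to zero.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Torus-Invariant Coassociative Cones. 4. The Passage Between Two Necks. 5. Construction of the Cones.

## 1 Introduction

Equip $\mathbb R^7=\mathbb R\oplus\mathbb C^3$, with coordinates $(x,z_1,z_2,z_3)$, with the $\mathrm G_2$-structure
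$$\varphi=dx\wedge\omega+\mathrm{Re}(dz_1\wedge dz_2\wedge dz_3),$$
where $\omega$ is the Kähler form. A $4$-fold is *coassociative* if $\varphi$ vanishes on it. Such $4$-folds are calibrated [HL], so their second variation of volume $\mathcal Q$ is non-negative. For a cone $C$ with smooth link, the *stability constant* is
$$d_0(C)=\inf_\nu\frac{\mathcal Q(\nu)}{\int_C\rho^{-2}|\nu|^2}.$$
Here $\rho$ is the distance to the vertex, and $\nu$ ranges over non-zero normal fields with compact support in $C\setminus\{0\}$. The cone is *strictly stable* if $d_0(C)>0$.

This constant governs the linear analysis near a conical singularity, of the kind used in [CHS]. For a stable $4$-dimensional cone, the growth rates of homogeneous Jacobi fields are symmetric about $-1$, and the rates nearest to $-1$ are $-1\pm\sqrt{d_0}$. One would like to know for which classes of cones strict stability forces a definite gap.

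Dimler [D] studied this question for the five classical calibrations, following work with Lee [DL]. He proved uniform lower bounds for strictly stable complex hypersurface cones and for special Lagrangian cones of dimension at least five [D, Proposition 1.3]. In the other direction, he found strictly stable cones with links of fixed topology and $d_0\to0$ in the following classes [D, Proposition 1.4]:

- complex cones of higher codimension;
- special Lagrangian cones of dimensions three and four;
- associative cones and Cayley cones.

The coassociative case was left open, one difficulty being the shortage of examples [D, §6]. The Lawson–Osserman cone [LO, HL] is strictly stable [DL]. Cones over smooth plane curves of degree at least two are coassociative, but are never strictly stable [D, Proposition 1.3]. There are only finitely many homogeneous examples [Ma], and the ruled constructions of Fox [F] and Lotay [L2] need not give embedded links.

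We prove that there is no uniform bound, even for cones homeomorphic to $\mathbb R^4$.

**Theorem 1.1.** *There is a sequence of coassociative cones $C_j\subset\mathbb R^7$ with the following properties.*

*(a) The link of $C_j$ is a smoothly embedded $3$-sphere.*

*(b) Each $C_j$ is strictly stable.*

*(c) $d_0(C_j)\to0$.*

Together with [D], this shows that a uniform bound fails for each of the five calibrations. Regarded in $\mathbb R^8$, our cones are Cayley and have the same stability constants. They thus also give Cayley examples with simply connected links, whereas those of [D] have link $S^3/\mathbb Z_3$.

The volumes of our links tend to infinity. We do not know whether Theorem 1.1 can hold with bounded volume.

In §2 we recall how $d_0$ is related to the curl operator of the link. In §3 we reduce the construction and the stability question to ordinary differential equations. The main estimate is Proposition 4.1, and Theorem 1.1 is proved in §5.

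### 1.1 Discussion: A Geometric View of the Construction

Our cones are invariant under the diagonal torus $T^2\subset\mathrm{SU}(3)$. They correspond to pseudo-holomorphic curves in $\mathbb R^4$, for a complex structure that moves in the twistor sphere as the base point varies.

One such cone is the product of a line with the Harvey–Lawson torus cone. Its link is the suspension of a torus and is singular at two poles. Our links are long chains of approximate copies of this suspension, joined by small necks near the poles and capped off at both ends. Chains of this general kind are familiar in special Lagrangian geometry from Haskins [H] and Haskins–Kapouleas [HK].

A long chain has closely spaced growth rates, which gives (c). The difficulty is (b), since we must show that none of these rates is exactly $-1$.

The shape of a neck is measured by a slope, which drifts from $-1$ to $0$ along the first half of the chain. A Jacobi field of rate $-1$ also has a slope at each neck, and by symmetry this would be $0$ or $\infty$ at the middle neck. We show that the second slope always stays strictly between $-1$ and the first.

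### 1.2 Terminology

(1) A cone is *regular* if its link $L=C\cap S^6$ is a smooth compact embedded submanifold.

(2) Indices $j$ are taken modulo $3$.

(3) The constants implicit in $O(\cdot)$, $\lesssim$, $\gtrsim$ and $\asymp$ are absolute. Estimates involving a parameter $\mu$ or $\varepsilon$ are asserted when that parameter is sufficiently small.

## 2 Preliminaries

Let $C$ be a regular coassociative cone with link $L$. We use two known results.

First, Simons' separation of variables ([S]; see [D, §2.1] for higher codimension) shows that $d_0(C)$ is the least eigenvalue of a self-adjoint elliptic operator $J$ on normal fields of $L$. A field $\rho^\gamma w$ is a Jacobi field on $C$ if and only if $Jw=(\gamma+1)^2w$.

Second, McLean [Mc, §4] showed that $\nu\mapsto\alpha_\nu=(\iota_\nu\varphi)|_C$ identifies the normal bundle with the bundle of self-dual $2$-forms, for one of the two orientations of $C$. For compactly supported $\nu$, and up to a positive normalizing constant,
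$$\mathcal Q(\nu)=\int_C|d\alpha_\nu|^2.\tag{2.1}$$
We fix this orientation, orient $L$ so that $d\rho\wedge\mathrm{vol}_L$ is positive, and write $\operatorname{curl}=*d$ on $1$-forms of $L$.

The relation between curl and coassociative deformations appears in [L3], and the criterion in (a) below is part of [D, Theorem 1.1]. We give the proof in order to fix signs.

**Proposition 2.1.** *(a) If $1$ is not an eigenvalue of $\operatorname{curl}$, then $C$ is strictly stable.*

*(b) If $\lambda\ne0$ is an eigenvalue of $\operatorname{curl}$, then $d_0(C)\le(\lambda-1)^2$.*

*Proof.* For a $1$-form $\beta$ on $L$, the closed form
$$d(\rho^\lambda\beta)=\lambda\rho^{\lambda-1}d\rho\wedge\beta+\rho^\lambda d\beta$$
is self-dual if and only if $\operatorname{curl}\beta=\lambda\beta$. It then corresponds to a normal field of rate $\lambda-2$, which is a Jacobi field by polarization of (2.1). This proves (b).

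If $d_0(C)=0$, there is a Jacobi field $\nu\neq0$ of rate $-1$. Let $\chi_R=\chi(R^{-1}\log\rho)$, where $\chi$ has compact support and equals $1$ on $[0,1]$. Then
$$R\int_L|d\alpha_\nu|^2\lesssim\mathcal Q(\chi_R\nu)=\int_C|\nabla\chi_R|^2|\nu|^2\longrightarrow0\qquad(R\to\infty).$$
So $\alpha_\nu$ is closed. With $E=\rho\partial_\rho$ we have $\alpha_\nu=\mathcal L_E\alpha_\nu=d(\iota_E\alpha_\nu)$, and $\iota_E\alpha_\nu=\rho\beta$ for a $1$-form $\beta\neq0$ on $L$. Hence $\operatorname{curl}\beta=\beta$, which proves (a). $\square$

## 3 Torus-Invariant Coassociative Cones

### 3.1 From Curves in $\mathbb R^4$ to Coassociative $4$-folds

Write points of $\mathbb R^4$ as $X=(x,\mathbf r)=(x,r_1,r_2,r_3)$, and set
$$y_j=r_j^2,\qquad n=(r_2r_3,\,r_3r_1,\,r_1r_2).$$
The forms $\eta_j=dx\wedge dr_j-dr_{j+1}\wedge dr_{j+2}$ are the Kähler forms of three anticommuting orthogonal complex structures $I_j$. Put $I_n=\sum n_jI_j$. Then
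$$I_nX=(-n\cdot\mathbf r,\ xn-n\times\mathbf r).$$
Let $\Theta$ be the torus of angles satisfying $\theta_1+\theta_2+\theta_3=\pi/2$, and define
$$\Phi:\mathbb R^4\times\Theta\to\mathbb R^7,\qquad\Phi(X,\theta)=(x,r_1e^{i\theta_1},r_2e^{i\theta_2},r_3e^{i\theta_3}).$$

**Proposition 3.1.** *Let $S\subset\{n\ne0\}$ be a surface whose tangent planes are $I_n$-invariant. Then $\Phi|_{S\times\Theta}$ is a coassociative immersion.*

*Proof.* The Euclidean metric pulls back to $|dX|^2+G$, where $G=\sum y_j\,d\theta_j^2$. In the coordinates $\theta_1,\theta_2$ we have $\det G=|n|^2$, so the map is an immersion. Also
$$\Phi^*\varphi=\sum r_j\,\eta_j\wedge d\theta_j .$$
For $Y$ tangent to $S$, the number $r_j\eta_j(Y,I_nY)=r_1r_2r_3|Y|^2$ is independent of $j$. Since $\sum d\theta_j=0$, the form $\Phi^*\varphi$ vanishes on $S\times\Theta$. $\square$

In particular, we may take $S$ to be the cone over a trajectory of $X'=I_nX$ in the unit sphere. This system is
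$$x'=-3r_1r_2r_3,\qquad r_j'=x\,r_{j+1}r_{j+2}+r_j(y_{j+1}-y_{j+2}).\tag{3.1}$$
It is the torus-invariant case of Lotay's evolution equations [L1]. It is preserved by the maps
$$X\mapsto(x,-r_1,r_2,-r_3),\qquad X\mapsto(-x,-r_1,r_2,r_3),\tag{3.2}$$
and it is reversed in time by
$$X\mapsto(x,-r_1,r_3,r_2).\tag{3.3}$$

### 3.2 Spherical Links

For $0<\mu<1$, the point $X_\mu=(\sqrt{1-\mu^2},0,\mu,0)$ is an equilibrium. The only non-zero block of the linearization there acts on $(r_1,r_3)$, and is
$$\begin{pmatrix}\mu^2&x\mu\\x\mu&-\mu^2\end{pmatrix}.$$
Its eigenvalues are $\pm\mu$, and the expanding eigenvector has positive entries. So $X_\mu$ has a smooth unstable curve, which depends continuously on $\mu$ [HPS]. Let $\gamma_\mu(t)$ be the branch that leaves $X_\mu$ with $r_1,r_3>0$.

**Definition 3.2.** The parameter $\mu$ is *closing* if there is a time $t_*$ such that, along $\gamma_\mu$,
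$$r_2,r_3>0\ \text{ on }(-\infty,t_*],\qquad r_1(t_*)=0,\qquad r_2(t_*)=r_3(t_*).$$

**Proposition 3.3.** *If $\mu$ is closing, then the closure $L_\mu$ of $\Phi(\gamma_\mu\times\Theta)$ is a smoothly embedded $3$-sphere. The cone $C_\mu$ over $L_\mu$ is coassociative.*

*Proof.* The point $\gamma_\mu(t_*)$ is fixed by (3.3), so the trajectory is symmetric about $t_*$. It therefore tends to $(\sqrt{1-\mu^2},0,0,\mu)$ as $t\to\infty$, and $r_2,r_3>0$ for all $t$.

Where $r_2,r_3>0$, the torus acts freely, and the invariants $x$, $|z_2|$, $|z_3|$, $z_1z_2z_3$ determine $X$. Thus $\Phi$ is an injective immersion on $\gamma_\mu\times\Theta$. Taking the closure adds one circle at each end.

The unstable curve of $X_\mu$ is invariant under the first map in (3.2). Near $X_\mu$ it therefore has the form
$$x=g_1(r_1^2),\qquad r_2=g_2(r_1^2),\qquad r_3=r_1g_3(r_1^2)$$
for smooth functions $g_i$. Near the first circle, $L_\mu$ is then the image of the smooth embedding
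$$(z_1,\theta_2)\mapsto\big(g_1(|z_1|^2),\ z_1,\ g_2(|z_1|^2)e^{i\theta_2},\ ie^{-i\theta_2}\bar z_1\,g_3(|z_1|^2)\big).$$
The other end is treated in the same way.

The circles that collapse at the two ends are generated by $(1,0,-1)$ and $(1,-1,0)$. These vectors form a basis of the lattice of $T^2$, so $L_\mu\cong S^3$. The last assertion follows from Proposition 3.1. $\square$

### 3.3 Reduction of the Curl Equation

Along a trajectory, arclength is $|n|\,dt$. Let $\beta$ be a $T^2$-invariant $1$-form. Then $*d\beta$ has no $dt$ component. So if $\operatorname{curl}\beta=\lambda\beta$ with $\lambda\neq0$, we have $\beta=\sum f_j(t)\,d\theta_j$, where $f$ is defined modulo $(1,1,1)$.

This form equals $\iota_k(d\theta_1\wedge d\theta_2)$, where $k_j=f_{j+1}-f_{j+2}$. Because $\sqrt{\det G}=|n|$, the eigenvalue equation becomes $f'=\pm\lambda\,G(k,\cdot)$, with a sign determined by the orientation.

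To find the sign, note that $\iota_{\partial_x}\varphi=\omega$ restricts to a self-dual form on the cone. This form is $\frac12d(\rho^2\sum y_jd\theta_j)$. So $f=y$ solves the equation with $\lambda=2$. On the other hand, (3.1) gives
$$y_j'=2xr_1r_2r_3+2y_j(y_{j+1}-y_{j+2}).$$
The sign is therefore positive, and the eigenvalue equation is
$$f_j'=\lambda\,y_j(f_{j+1}-f_{j+2})\pmod{(1,1,1)}.\tag{3.4}$$

We use the following notation from now on:
$$r=r_1,\qquad a=2r_2r_3,\qquad b=y_2+y_3,\qquad m=b-a=(r_2-r_3)^2,$$
$$u=y_2+y_3-2y_1,\qquad v=y_3-y_2,\qquad p=f_2+f_3-2f_1,\qquad q=f_3-f_2.$$
Then $u=b-2r^2=1-x^2-3r^2$ and $v^2=m(a+b)$. Equations (3.1) and (3.4) give
$$x'=-\tfrac32ra,\qquad r'=\tfrac12xa-rv,\qquad u'=6r^2v,\qquad v'=v^2-bu,\tag{3.5}$$
$$p'=\tfrac\lambda2\big((b+4r^2)q-vp\big),\qquad q'=\tfrac\lambda2(vq-bp).\tag{3.6}$$
The pair $(u,v)$ solves (3.6) with $\lambda=2$. We call $q/p$ the *slope* of a solution. We also record that $h=r_1+r_3$ satisfies
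$$h'=xr_2h+r_1(y_2-y_3)+r_3(y_1-y_2).\tag{3.7}$$

**Lemma 3.4.** *Let $\mu$ be small. There is a first time $t_0$ at which $h=\mu^2$ along $\gamma_\mu$. We have $x,r_1,r_2,r_3>0$ on $(-\infty,t_0]$, and*
$$u(t_0)=\mu^2+O(\mu^4),\qquad v(t_0)=-\mu^2+O(\mu^4).$$
*For $\lambda\in[1,2]$, the solutions of (3.6) that are bounded as $t\to-\infty$ form a line. This line is spanned by a solution, depending continuously on $\lambda$, with $(p,q)(t_0)=(1,-1)+O(\mu^3)$.*

We call this solution the *regular solution*.

*Proof.* While $x>0$, the trajectory cannot leave the region $r_1,r_2,r_3>0$. While also $h\le\mu^2$ and $|r_2-\mu|\le\mu/10$, equation (3.7) gives $h'\ge\mu h/2$. Hence
$$\int_{-\infty}^th^2\le\mu^{-1}h(t)^2.\tag{3.8}$$
Since $r_2'=O(h^2)$, we get $r_2=\mu+O(\mu^3)$ up to time $t_0$. The first assertions follow.

Put $A=f_3-f_1$ and $B=f_2-f_1$, so that $(p,q)=(A+B,A-B)$. Then
$$A'=-\lambda y_3B-\lambda y_1(B-A),\qquad B'=\lambda y_2A-\lambda y_1(B-A).$$
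For a bounded solution, $A$ has a limit at $-\infty$. This limit is zero, since otherwise $B$ would be unbounded. By (3.8),
$$|A(t)|\lesssim\mu^{-1}h(t)^2\sup_{(-\infty,t]}(|A|+|B|).\tag{3.9}$$
So $B$ also has a limit at $-\infty$.

Integrate the first equation from $-\infty$, substitute the result into the term $\lambda y_2A$, and integrate the second equation. We obtain
$$(A,B)=(0,B(-\infty))+\mathcal K(A,B),$$
where $\mathcal K$ has norm $O(\mu^3)$ on bounded functions on $(-\infty,t_0]$. This equation is uniquely solvable for each value of $B(-\infty)$. Taking $B(-\infty)=1$ gives the regular solution. $\square$

**Proposition 3.5.** *Let $\mu$ be small and closing.*

*(a) If the regular solution for $\lambda=1$ has $p(t_*)q(t_*)\ne0$, then $C_\mu$ is strictly stable.*

*(b) If the regular solution for some $\lambda\in[1,2]$ has $p(t_*)q(t_*)=0$, then $d_0(C_\mu)\le(\lambda-1)^2$.*

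*Proof.* The functions $b$ and $r^2$ are even about $t_*$, and $v$ is odd. So the map $(p,q)(t)\mapsto(p,-q)(2t_*-t)$ preserves solutions of (3.6). By Lemma 3.4, a non-zero solution bounded on all of $\mathbb R$ exists if and only if the regular solution has $p(t_*)q(t_*)=0$.

(a) A smooth invariant eigenform gives a bounded solution of (3.6). By Proposition 2.1(a), it therefore suffices to show that $T^2$ acts trivially on the $1$-eigenspace of $\operatorname{curl}$.

Suppose it does not. Then there are a complex eigenform $\beta\neq0$ and a generator $K=\partial_{\theta_i}-\partial_{\theta_j}$ such that $\mathcal L_K\beta=il\beta$ for an integer $l\ne0$. Cartan's formula gives
$$il\beta=\iota_K{*\beta}+d(\iota_K\beta).$$
Since $\beta$ is coclosed, pairing with $\beta$ yields
$$|l|\int_{L_\mu}|\beta|^2\le\int_{L_\mu}|K|\,|\beta|^2.$$
But $|K|^2=y_i+y_j\le1-x^2$, and the analytic function $x(t)$ has isolated zeros. So $|K|<1$ almost everywhere, which is a contradiction.

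(b) The regular solution defines an eigenform $\beta=A\,d\theta_3+B\,d\theta_2$ away from the two end circles. We have $|\beta|\le|A|/r_3+|B|/r_2$. This is bounded near the first circle by (3.9), because $r_3/h$ has a positive limit at $-\infty$. By symmetry, $\beta$ is also bounded near the second circle.

The circles have codimension two, so they can be cut off by functions $\chi$ with $\int|\nabla\chi|\to0$. Thus $d\beta=\lambda{*\beta}$ holds weakly on $L_\mu$. It follows that $\Delta\beta=\lambda^2\beta$ weakly, and so $\beta$ is smooth. Now apply Proposition 2.1(b). $\square$

## 4 The Passage Between Two Necks

In this section we follow a trajectory of (3.1) in the unit sphere up to the next zero of $r$. Write
$$\varepsilon^2=u(0),\qquad\sigma=v(0)/u(0),\qquad\ell=\log(1/\varepsilon),\qquad\delta=\varepsilon\ell^2,$$
where $\varepsilon>0$ is small. We allow two types of initial point.

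**(I)** A point with $x>0$, $r_1=0$, $r_2,r_3>0$ and $-1+\varepsilon^2\le\sigma\le0$.

**(II)** The point $\gamma_\mu(t_0)$ of Lemma 3.4. Here $\sigma=-1+O(\varepsilon^2)$.

In both cases $r(0)=O(\varepsilon^2)$ and $h(0)\ge\varepsilon^2/2$.

Set $\xi=x+i\sqrt3\,r$, so that $|\xi|^2=1-u$. Define real functions $U$ and $V$ by $U+i\sqrt3\,V=(u+i\sqrt3\,v)\xi^2$. In particular,
$$V=v(x^2-3r^2)+2uxr.\tag{4.1}$$

**Proposition 4.1.** *For small $\varepsilon$, the function $r$ has a first positive zero $T$. This zero is simple, $x(T)<0$, and $r_2,r_3>0$ on $[0,T]$. Moreover, with $\sigma^+=v(T)/u(T)$, the following hold.*

*(a) For $\lambda\in[1,2]$ and any non-zero solution of (3.6), the function $\log(p+i\sqrt3\,q)$ changes by $-i\lambda\pi+O(\delta)$ over $[0,T]$.*

*(b) $\sigma^++1\gtrsim\varepsilon$.*

*(c) There is an absolute constant $c_0>0$ such that*
$$V(T)-V(0)\ge c_0\varepsilon^4,\qquad u(T)-u(0)\ge c_0|\sigma|\varepsilon^3-O(\varepsilon^4\ell^4).$$

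*(d) Let $\lambda=1$. In type (I), take any solution with initial slope in $[-1,\sigma]$. In type (II), take the regular solution. Then its slope at time $T$ lies in $(-1,\sigma^+)$.*

*Proof.* The proof has five steps:

(i) estimate solutions in a rotating frame;
(ii) follow the trajectory to the far neck;
(iii) compute the first-order change of slope;
(iv) finish the proof when $|\sigma|\ge\varepsilon^{1/4}$;
(v) treat smaller $|\sigma|$ by means of two exact identities.

Until step (iv), let $T$ denote the supremum of the times $t\le\ell^2/\varepsilon$ such that $r_1,r_2,r_3>0$ on $(0,t)$.

**(i)** Put $\vartheta=\arg\xi\in[0,\pi]$ and $s=\sin\vartheta$. By (3.5),
$$\xi'=\tfrac{i\sqrt3}2\,a\,\xi-i\sqrt3\,rv.\tag{4.2}$$
For a solution of (3.6), set $Z=P+i\sqrt3\,Q=(p+i\sqrt3\,q)\xi^\lambda$. Using $b+4r^2-3a=3m-2u$, we find
$$Z'=\tfrac\lambda2\,\xi^\lambda\Big[(3m-2u)q-vp+i\sqrt3\,(vq-mp)\Big]-i\sqrt3\,\lambda\,rv\,\xi^{-1}Z.\tag{4.3}$$
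Since $0\le m\le|v|$, this gives $|Z'|\lesssim(|u|+|v|)|Z|$ as long as $u$ is small.

Apply this first to the solution $(u,v)$. As $\varepsilon^2T\le\delta$, we obtain $|u|+|v|\lesssim\varepsilon^2$ on $[0,T]$. Every solution then satisfies
$$Z=Z(0)(1+O(\delta)),\qquad p+i\sqrt3\,q=\big(p(0)+i\sqrt3\,q(0)\big)e^{-i\lambda\vartheta}(1+O(\delta)).\tag{4.4}$$
In particular,
$$u=\varepsilon^2+O(\varepsilon^2(s+\delta)),\qquad v=\sigma\varepsilon^2+O(\varepsilon^2(s+\delta)).\tag{4.5}$$
We have $r\asymp s$, $b=2r^2+u$ and $y_2=r^2+(u-v)/2$. The error $O(\varepsilon^2s)$ can be absorbed by $r^2$ at a cost of $O(\varepsilon^4)$. Hence
$$b\ge\varepsilon^2(1-O(\delta)),\qquad r_2\ge\varepsilon/2.\tag{4.6}$$

**(ii)** We have $a=2r^2+O(\varepsilon^2)$ and, by (4.2),
$$\vartheta'=\tfrac{\sqrt3}2a+O(\varepsilon^2s).\tag{4.7}$$
Fix an absolute constant $M$ so large that $s\ge M\varepsilon$ implies $\vartheta'\asymp a\asymp s^2$ and $b\ge2\varepsilon^2$. The trajectory goes through three phases.

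The *first phase* lasts until $s=M\varepsilon$. Here $x$ is close to $1$, so no $r_j$ can return to zero. Equations (3.7) and (4.6) give $h'\ge\varepsilon h/4$, while $h\lesssim\varepsilon$. So this phase takes time $O(\ell/\varepsilon)$.

In the *second phase*, $s\ge M\varepsilon$ and $\vartheta$ increases. Again no $r_j$ vanishes. The duration is comparable to $1/\varepsilon$, and we choose an absolute constant $c_1>0$ so that it is at least $2c_1/\varepsilon$. The integral of $s$ over this phase is $O(\ell)$.

In the *third phase*, which lasts until time $T$, we have $\pi-\vartheta\lesssim\varepsilon$. The trajectory cannot return to the second phase, because $\vartheta'>0$ when $s=M\varepsilon$.

It follows that $\int_0^Ts\,dt\lesssim\ell^2$, and therefore
$$\int_0^T\varepsilon^2(s+\delta)\,dt\lesssim\delta^2.\tag{4.8}$$

**(iii)** Fix a time $t$ in the third phase, and set $\tau=\varepsilon^2t$ and $I=\int_0^tm$. Then $2c_1\varepsilon\le\tau\le\delta$.

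Since $m\le v^2/b$, equations (4.5) and (4.6) give
$$m\le\sigma^2\varepsilon^2+O(\varepsilon^2(s+\delta)).$$
In the second phase the first term on the right may be halved. Thus
$$I\le\sigma^2(\tau-c_1\varepsilon)+O(\delta^2).\tag{4.9}$$

Now let $\lambda\in\{1,2\}$. Then $\xi^\lambda=\pm1+O(s+\varepsilon^2)$, and $(p,q)=\pm(P,Q)+O((s+\varepsilon^2)|Z|)$ with the same sign. Integrate (4.3), using (4.4), (4.5) and (4.8). With the subscript $0$ denoting initial values, we get
$$\begin{aligned}P(t)-P_0&=\tfrac\lambda2\big[(3I-2\tau)Q_0-\sigma\tau P_0\big]+O(\delta^2|Z_0|),\\ Q(t)-Q_0&=\tfrac\lambda2\big[\sigma\tau Q_0-IP_0\big]+O(\delta^2|Z_0|).\end{aligned}\tag{4.10}$$
If $\kappa=Q_0/P_0$ satisfies $|\kappa|\le2$, it follows that
$$\frac{Q(t)}{P(t)}=\kappa+\tfrac\lambda2F(\kappa)+O(\delta^2),\qquad F(\kappa)=2\tau\kappa^2+2\tau\sigma\kappa-(1+3\kappa^2)I.\tag{4.11}$$

For $-1\le\kappa\le\sigma\le0$ we have
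$$2\kappa^2+2\sigma\kappa-\sigma^2(1+3\kappa^2)\ge2(\kappa^2-\sigma^2).$$
So (4.9) yields
$$F(\kappa)\ge2\tau(\kappa^2-\sigma^2)+c_1\varepsilon\sigma^2-O(\delta^2)\ge c_1\varepsilon\kappa^2-O(\delta^2).\tag{4.12}$$
In type (II), the number $\sigma$ and the values of $\kappa$ for $(u,v)$ and for the regular solution are all $-1+O(\varepsilon^2)$. The error terms absorb this discrepancy, so (4.12) applies there as well.

**(iv)** Apply (4.11) and (4.12) to $(u,v)$. Throughout the third phase,
$$V/U+1\ge1+\sigma+c_1\varepsilon\sigma^2-O(\delta^2)\gtrsim\varepsilon.$$
Up to a positive factor, $u+i\sqrt3\,v$ is obtained from $U+i\sqrt3\,V$ by a counterclockwise rotation through the small angle $2(\pi-\vartheta)$. Hence $v/u\ge V/U$, and
$$y_3-r^2=\tfrac12(u+v)\gtrsim\varepsilon^3.$$
So $r_3$ stays positive. As $x$ is close to $-1$, we also get
$$-r'=-xr_2r_3+rv\gtrsim\varepsilon(r+\varepsilon^{3/2}).$$
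Thus $r$ reaches zero, transversally, within a further time $O(\ell/\varepsilon)$. Consequently $T<\ell^2/\varepsilon$, the time $T$ is the first positive zero of $r$, and $\vartheta(T)=\pi$. This proves the opening assertions and (b). Part (a) follows from (4.4).

Now take $t=T$. Applied to $(u,v)$, equations (4.10) read
$$\begin{aligned}U(T)-U(0)&=3|\sigma|(\tau-I)\varepsilon^2+O(\varepsilon^2\delta^2),\\ V(T)-V(0)&=(\sigma^2\tau-I)\varepsilon^2+O(\varepsilon^2\delta^2).\end{aligned}$$
At both ends $U=u+O(\varepsilon^4)$, and (4.9) gives $\tau-I\ge c_1\varepsilon-O(\delta^2)$. This proves the second inequality in (c).

For (d), note that $Q/P=q/p$ at time $T$. The solution operator of (3.6) preserves orientation, so the final slope is an increasing function of the initial slope on $[-2,2]$. By (4.11) and (4.12), an initial slope $-1+O(\varepsilon^2)$ has final slope greater than $-1$. This gives the lower bound in (d). For the upper bound in type (I), it suffices to consider the initial slope $\sigma$.

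Suppose that $|\sigma|\ge\varepsilon^{1/4}$, which includes type (II). By (4.9),
$$V(T)-V(0)\ge c_1\sigma^2\varepsilon^3-O(\varepsilon^2\delta^2)\gtrsim\varepsilon^{7/2}.$$
By (4.11), the final slope of the solution with $\lambda=1$ is $\sigma^+-\frac12F(\sigma)+O(\delta^2)$. This is less than $\sigma^+$, because $F(\sigma)\gtrsim\varepsilon^{3/2}$. The proof is complete in this case.

**(v)** Suppose that $|\sigma|<\varepsilon^{1/4}$, so that the initial point has type (I). Let $(p,q)$ solve (3.6) with $\lambda=1$ and $(p,q)(0)=(u,v)(0)$. Define
$$D=x(vp-uq)+r(up+3vq).$$
Then $D(0)=0$. At time $T$ we have $D=xpu\,(v/u-q/p)$ and $xpu>0$. It therefore remains to show that $V(T)-V(0)\gtrsim\varepsilon^4$ and that $D(T)>0$.

Differentiating by means of (3.5) and (3.6) gives the exact identities
$$V'=(x^2-3r^2)(v^2-mu)+6r^2v^2+xrv(6m-8u),\tag{4.13}$$
$$2D'=x\big[(v^2-mu)p+3(u-m)vq\big]+r\big[3(m-3u)vp+(3v^2-2u^2-3mu)q\big].\tag{4.14}$$
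Note that $v^2-mu=m(a+2r^2)\ge0$. By (4.4),
$$\varepsilon^{-2}\big(u,\ \sqrt3\,v,\ p,\ \sqrt3\,q\big)=(\cos2\vartheta,\ -\sin2\vartheta,\ \cos\vartheta,\ -\sin\vartheta)+O(\varepsilon^{1/4}).\tag{4.15}$$
In particular $u-m\asymp\varepsilon^2$ when $s\le1/10$. Since $a=2r^2+u-m$, equation (4.7) shows that $\vartheta'\asymp\varepsilon^2+s^2$ on all of $[0,T]$. So we may use $\vartheta\in[0,\pi]$ as the variable.

Let $\varepsilon\to0$. On compact subsets of $(0,\pi)$ we have $m=O(\varepsilon^4/s^2)$, $x\to\cos\vartheta$, $r\to s/\sqrt3$ and $\vartheta'\to s^2/\sqrt3$. Substituting (4.15) into (4.13) and (4.14) gives
$$\varepsilon^{-4}\frac{dV}{d\vartheta}\to\frac2{\sqrt3}(1+\cos2\vartheta)(1+4\cos2\vartheta),\qquad\varepsilon^{-6}\frac{dD}{d\vartheta}\to\frac1{\sqrt3}\cos2\vartheta\,(7+8\cos2\vartheta).\tag{4.16}$$
The convergence is locally uniform in $\vartheta$ and uniform in $\sigma$. The two limits have integrals $2\sqrt3\,\pi$ and $4\pi/\sqrt3$ over $[0,\pi]$.

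We must rule out a negative contribution from the endpoints. Let $s\le1/10$. Then $x^2-3r^2>0$ and $xp>0$, so the terms containing $v^2-mu$ in (4.13) and in the first bracket of (4.14) are non-negative. By (4.15),
$$|v|+|q|\lesssim\varepsilon^2(s+\varepsilon^{1/4}).$$
Put $\tilde q=\operatorname{sgn}(x)\,q$. By (4.4), both $v$ and $\tilde q$ equal $\sigma\varepsilon^2+O(\varepsilon^2(s+\delta))$. Hence
$$xvq\ge-\tfrac14(v-\tilde q)^2\ge-O\big(\varepsilon^4(s^2+\delta^2)\big).$$
It follows that both left-hand sides in (4.16) are bounded below by
$$-O\left(1+\frac{\varepsilon^{1/4}s+\delta^2}{\varepsilon^2+s^2}\right).$$
The fraction has integral $O(\varepsilon^{1/4}\ell+\delta^2/\varepsilon)$ over $[0,\pi]$, and this tends to zero. Fatou's lemma now gives
$$\liminf_{\varepsilon\to0}\varepsilon^{-4}\big(V(T)-V(0)\big)\ge2\sqrt3\,\pi,\qquad\liminf_{\varepsilon\to0}\varepsilon^{-6}D(T)\ge\frac{4\pi}{\sqrt3},$$
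uniformly in $\sigma$. This completes the proof. $\square$

## 5 Construction of the Cones

### 5.1 Closing Parameters

Let $\mu$ be small, and set $\delta_*=\mu^{1/2}\log^2(1/\mu)$. Along $\gamma_\mu$, let $t_0$ be the time of Lemma 3.4, and let $t_1<t_2<\cdots$ be the subsequent zeros of $r$. Write $u_k,v_k,V_k$ for the values of $u,v,V$ at $t_k$, and put $\sigma_k=v_k/u_k$. By (4.1),
$$-2\mu^2\le V_0<0,\qquad V_k=v_k(1-u_k)\quad(k\ge1).$$

**Lemma 5.1.** *For small $\mu$, there is a first index $N=N(\mu)$ with $\sigma_N\ge0$. It satisfies $N\gtrsim1/\delta_*$. For each $k<N$, Proposition 4.1 applies on $[t_k,t_{k+1}]$ with $\delta\lesssim\delta_*$, after using the second symmetry in (3.2) when $x(t_k)<0$.*

*Proof.* That symmetry changes neither $u,v,V$ nor the system (3.6). By Proposition 4.1(a) and (b), each passage ends at a point of type (I), provided that $u$ remains small and the slope $v/u$ remains negative.

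We first show that $u$ remains small. Suppose that $\sigma_k<0$ and $u_k\le2\mu$ for all $k<i$. Summing the first inequality of Proposition 4.1(c) gives
$$\sum_{k<i}u_k^2\lesssim V_{i-1}-V_0+u_{i-1}^2\lesssim\mu^2.\tag{5.1}$$
So only a bounded number of these $u_k$ exceed $\mu$. We have $u_0<\mu$, and $u_{k+1}/u_k=1+O(\delta_*)$ by Proposition 4.1(a). Hence $u_i\le2\mu$. The iteration therefore continues as long as the slopes are negative.

Suppose that they are negative for all $k$. Then $u_k\to0$ by (5.1), so there is an $i\ge1$ with $u_{i+1}<u_i$. Put $\Lambda=\log(1/u_i)$. The second inequality of Proposition 4.1(c) forces $|\sigma_i|\lesssim u_i^{1/2}\Lambda^4$. The first then gives
$$\sum_{k\ge i}u_k^2\lesssim|V_i|\lesssim u_i^{3/2}\Lambda^4.$$
Let $i'>i$ be the first index with $u_{i'}<u_i/2$. Summing the second inequality over $i\le k<i'$, we obtain
$$\tfrac12u_i\le u_i-u_{i'}\lesssim\Lambda^4\sum_{k\ge i}u_k^2\lesssim u_i^{3/2}\Lambda^8.$$
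This is impossible, since $u_i\le2\mu$ is small. So $N$ is finite.

Finally, $\sigma_0=-1+O(\mu^2)$, and $|\sigma_{k+1}-\sigma_k|\lesssim\delta_*$ by Proposition 4.1(a). Hence $N\gtrsim1/\delta_*$. $\square$

**Corollary 5.2.** *There are arbitrarily small $\mu$ with $\sigma_N=0$. Each such $\mu$ is closing, with $t_*=t_N$.*

*Proof.* The zeros $t_1,\dots,t_N$ are simple, so $\sigma_1,\dots,\sigma_N$ vary continuously under small changes of $\mu$. Thus $N$ is locally constant wherever $\sigma_N>0$. By Lemma 5.1, $N$ is not constant on any interval $(0,\mu_0)$. This proves the first assertion.

If $\sigma_N=0$, then $r_1(t_N)=0$ and $r_2(t_N)=r_3(t_N)$. Lemma 3.4 and Proposition 4.1 show that $r_2,r_3>0$ up to that time. $\square$

### 5.2 The Stability Constant

By Corollary 5.2, the following result implies Theorem 1.1.

**Theorem 5.3.** *Let $\mu$ be sufficiently small, with $\sigma_N=0$. Then $C_\mu$ is a regular coassociative cone with link $S^3$, and*
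$$0<d_0(C_\mu)\lesssim\mu\log^4(1/\mu).$$

*Proof.* The first assertion is Proposition 3.3.

Consider the regular solution for $\lambda=1$. By Proposition 4.1(d) and induction,
$$-1<\frac{q(t_k)}{p(t_k)}<\sigma_k\qquad(1\le k\le N).$$
Its slope at $t_*=t_N$ therefore lies in $(-1,0)$, and neither $p(t_*)$ nor $q(t_*)$ vanishes. By Proposition 3.5(a), $d_0(C_\mu)>0$.

For $\lambda\in[1,2]$, let $\psi(\lambda)$ be the argument of $p+i\sqrt3\,q$ at time $t_*$ for the regular solution. We continue the argument from its value $-\pi/3+O(\mu^3)$ at time $t_0$. Then $\psi$ is continuous, and Proposition 4.1(a) gives
$$\psi(\lambda)=-\frac\pi3-\lambda\pi N+O(N\delta_*).$$
Since $N\delta_*\gtrsim1$, there is an absolute constant $c_2$ such that
$$\psi(1)-\psi(1+c_2\delta_*)>\frac\pi2.$$
Hence $\psi(\lambda)\in\frac\pi2\mathbb Z$ for some $\lambda\in[1,1+c_2\delta_*]$. For this $\lambda$ we have $p(t_*)q(t_*)=0$, and Proposition 3.5(b) gives $d_0(C_\mu)\le c_2^2\delta_*^2$. $\square$

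**Remark 5.4.** We justify two comments made after Theorem 1.1. The volume of $L_\mu$ is $4\pi^2\int|n|^2\,dt$. Each passage contributes a definite amount to this integral while $s\ge1/2$, so the volume is $\gtrsim N$. In $\mathbb R^8$, the additional normal direction decouples from the others and satisfies Hardy's inequality with constant $1$. It therefore does not change $d_0(C_\mu)$.
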